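\documentclass[a4paper]{amsart}

\usepackage{amsmath,amsthm,amssymb}
\usepackage[a4paper,margin=3cm]{geometry}
\usepackage{hyperref}

\newcommand{\id}{\mathord{\operatorname{id}}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\FO}{\mathbb{F}O}
\newcommand{\Aa}{\mathcal{A}} \newcommand{\Bb}{\mathcal{B}}
\newcommand{\Ff}{\mathcal{F}} \newcommand{\Kk}{\mathcal{K}}
\newcommand{\Vv}{\mathcal{V}}
\newcommand{\HS}{\mathrm{HS}}
\newcommand{\ot}{\otimes}
\DeclareMathOperator{\ad}{ad} \DeclareMathOperator{\qdim}{qdim}
\DeclareMathOperator{\Tr}{Tr} \DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\sgn}{sgn}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\title[Decomposition of the adjoint representation]{Decomposition of the adjoint
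  representation of \\ the orthogonal free quantum groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
  We decompose the adjoint representation of the orthogonal free quantum groups
  $\FO(Q)$, for matrices $Q$ of any size $n\geq 3$. In the unimodular case it is
  a direct sum of irreducible representations with explicit finite
  multiplicities, and the cocycles of Fima and Vergnioux exhaust the first
  cohomology of its non-trivial part. In the non-unimodular case it is contained
  in the regular representation when the quantum dimension is at least
  $n^3-3n$. Below this value it is the sum of a subrepresentation of the regular
  representation and of one irreducible representation which is not even weakly
  contained in it. We deduce that $\FO(Q)$ has a proper cocycle in its regular
  representation exactly when it is not unimodular.
\end{abstract}

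\maketitle

\section{Introduction}

Let $n\geq 3$ and let $Q\in GL_n(\CC)$ satisfy $Q\bar Q=\mu I_n$ with
$\mu=\pm1$. Van Daele and Wang \cite{VDW} associated with $Q$ the Woronowicz
$C^*$-algebra
\[
  A_o(Q)=C^*\langle v_{ij},\ 1\leq i,j\leq n \mid v \text{ unitary and }
  v=Q\bar vQ^{-1}\rangle,
\]
with coproduct $\Delta(v_{ij})=\sum v_{ik}\ot v_{kj}$. It is the full
$C^*$-algebra of a discrete quantum group $\FO(Q)$, written $\FO_n$ for
$Q=I_n$. The quantum dimension $d=\Tr(Q^*Q)$ of $v$ is at least $n$, with
equality exactly when $\FO(Q)$ is unimodular.

Besides the regular representation $\lambda$, the $\ell^2$-space of $\FO(Q)$
carries the adjoint representation $\ad$, the analogue of the action of a group
on itself by conjugation. Write $\ad=\pi_0\oplus\ad^\circ$, where $\pi_0$ is
generated by the canonical vector $\xi_0$. In the unimodular case $\pi_0$ is the
trivial representation. Three earlier results form our starting point:
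\begin{enumerate}
\item Fima and Vergnioux proved that, in the unimodular case, $\ad^\circ$ is
  weakly contained in $\lambda$ and carries a proper cocycle \cite{FV};
\item Vergnioux proved that the first $L^2$-cohomology of $\FO_n$ vanishes
  \cite{Ver12};
\item Caspers proved, for every $Q$, that the gradient bimodule of the heat
  semigroup is weakly contained in the coarse bimodule \cite{Cas}.
\end{enumerate}

We go beyond weak containment, and we remove the unimodularity assumption from
the study of $\ad$. There turn out to be three regimes.
\begin{enumerate}
\item[(A)] \emph{If $d=n$, then
  \[
    \ad^\circ\simeq\bigoplus_{l\geq1}\ \bigoplus_{\omega^l=1}
    (\dim E_{l,\omega})\,\pi_{l,\omega},
  \]
  where the $\pi_{l,\omega}$ are irreducible, pairwise inequivalent and disjoint
  from $\lambda$} (Theorem~\ref{thm_unimodular}). Here $E_{l,\omega}\neq0$ is
  the $\omega$-eigenspace of the cyclic shift on the cyclically reduced tensors
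  in $(\CC^n)^{\ot l}$.
\item[(B)] \emph{If $n<d<n^3-3n$, then $\ad^\circ$ is a subrepresentation of
  $\lambda$, while $\pi_0$ is irreducible and is not weakly contained in
  $\lambda$} (Theorems~\ref{thm_contained} and~\ref{thm_threshold}).
\item[(C)] \emph{If $d\geq n^3-3n$, then the whole of $\ad$ is a
  subrepresentation of $\lambda$} (Theorem~\ref{thm_threshold}).
\end{enumerate}
In (B) and (C) we do not identify the subrepresentation of $\lambda$ in general,
see however Remark~\ref{rk_factor}.

We then turn to cocycles. A twisted form of the construction of \cite{FV} gives
explicit proper cocycles in $\ad^\circ$ for every $Q$. As a result $\FO(Q)$ has
a proper cocycle in the regular representation itself if and only if it is not
unimodular (Theorem~\ref{thm_cocycle}), so that (2) fails for all non-unimodular
$\FO(Q)$. In the unimodular case we show that every cocycle in $\ad^\circ$ is
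cohomologous to a linear combination of those of \cite{FV}; for instance
$H^1(\FO_n,\ad^\circ)\simeq\mathfrak{so}_n(\CC)$ (Theorem~\ref{thm_H1}).

Several ideas are borrowed from other contexts. The $E_{l,\omega}$ are lowest
weight spaces for the annular Temperley--Lieb category \cite{GL,Jon}; they are
familiar from periodic spin chains, and their dimensions are studied in
\cite{RS,JRS}. The link between annular categories and Drinfeld doubles
\cite{NY} suggests viewing $\FO(Q)$ as a lattice in its double, and our proof of
(A) is modelled on the tensor product approach of Cowling and Steger to
restrictions to lattices \cite{CS}. The proofs of (B) and (C) adapt two tools
from the theory of random walks: truncated second moments, and the factorization
of a path at its minimum. No result from these theories is needed below.

\section{Notation}

Scalar products are linear in the second variable, and ONB stands for
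orthonormal basis. We write $\lesssim$ for an inequality up to a constant which
may depend on $Q$ and on fixed vectors, but not on the varying degrees. The
dilated Chebyshev polynomials are given by $U_0=1$, $U_1=X$ and
$XU_k=U_{k-1}+U_{k+1}$.

We refer to \cite{Wor} for the general theory. Let $\Aa\subset A_o(Q)$ be the
Hopf $*$-algebra generated by the $v_{ij}$, with co-unit $\epsilon$, antipode
$S$, Haar state $h$ and Woronowicz characters $f_z$. We use Sweedler's notation.
We regard $\Aa$ as a subspace of the GNS space $H$ of $h$, so that $\xi_0=1$. The
GNS representation is $\lambda$, and $M=\lambda(\Aa)''$.

For a finite-dimensional unitary corepresentation $u$ on $H_u$ we put
$u_{\zeta,\xi}=(\zeta^*\ot1)u(\xi\ot1)$. The positive operator $(\id\ot f_1)(u)$
is denoted by $F$ for all $u$; it is compatible with tensor products and
intertwiners. Coefficients $u_{ij}$ are always taken in an ONB such that
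$Fe_i=F_ie_i$. Then
\begin{equation}\label{eq_kms}
  \sum_iF_iu_{ij}u_{ip}^*=\delta_{jp}F_j,\qquad
  h(xu_{ij}^*)=F_iF_j\,h(u_{ij}^*x).
\end{equation}
Inequivalent irreducible corepresentations have orthogonal coefficients, and for
$u$ irreducible
\begin{equation}\label{eq_schur}
  h(u_{\zeta,\xi}^*u_{\zeta',\xi'})=
  (\qdim u)^{-1}(\zeta'|F^{-1}\zeta)(\xi|\xi').
\end{equation}

\medskip

After a unitary change of basis in $H_1=\CC^n$, see \cite[Section~1]{HN}, the
corepresentation $v\ot v$ fixes a vector
\[
  t=\sum_i\tau_i\,e_i\ot e_{\bar\imath},\qquad
  \tau_i\in\mathbb{R},\quad \tau_i\tau_{\bar\imath}=\mu,\quad \tau_i^2=F_i,
\]
where $i\mapsto\bar\imath$ is an involution, and
$v_{ij}^*=\tau_j\tau_i^{-1}v_{\bar\imath\bar\jmath}$. We may assume that $\bar1=2$
and that $\kappa=\tau_1^2$ is the largest of the $\tau_i^2$. For a word
$w=w_1\cdots w_k$ put $e_w=e_{w_1}\ot\cdots\ot e_{w_k}$,
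$\tau_w=\prod\tau_{w_i}$ and $\bar w=\bar w_k\cdots\bar w_1$. Let
$t_m=\sum_{|w|=m}\tau_we_w\ot e_{\bar w}$. For $\zeta,\xi\in H_1^{\ot l}$ we
abbreviate $(v^{\ot l})_{\zeta,\xi}$ to $v_{\zeta,\xi}$.

By \cite{Ban}, the intertwiners between tensor powers of $v$ are generated by
the maps $\id\ot t\ot\id$ and $\id\ot t^*\ot\id$. The common kernel
$H_k\subset H_1^{\ot k}$ of the latter carries the $k$th irreducible
corepresentation $v^k$, and $v^a\ot v^b\simeq\bigoplus_{m\leq\min(a,b)}v^{a+b-2m}$.
Let $P_k$, or just $P$, be the projection onto $H_k$, and let $\Aa_k=\Aa_k^*$ be
the coefficient space of $v^k$. Write $d=q+q^{-1}$ and $n=\rho+\rho^{-1}$ with
$q<1$ and $\rho>2$. Then $\rho q\leq1$, with equality exactly in the unimodular
case. With $[k]=(q^{-k}-q^k)/(q^{-1}-q)$ we have
\[
  n_k=\dim H_k=U_k(n)\asymp\rho^k,\qquad
  d_k=\qdim v^k=U_k(d)=[k+1]\asymp q^{-k}.
\]

Consider the intertwiner
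$C_p=(P_a\ot P_b)(\id\ot t_p\ot\id):H_{a-p}\ot H_{b-p}\to H_a\ot H_b$. If
$k=a+b-2m$ and $p\leq m\leq\min(a,b)$, then $C_p^*C_p$ acts on the copy of $H_k$
as the scalar
\begin{equation}\label{eq_theta}
  \prod_{j=0}^{p-1}\frac{[m-j]\,[a+b+1-m-j]}{[a-j]\,[b-j]}.
\end{equation}
This is the evaluation of theta nets \cite{KL}, see also
\cite[Lemma~4.8]{Ver07}. For $p=m$ we denote this scalar by $\nu^2$. The formula
shows that $\nu^2\asymp q^{-m}$ uniformly in $a,b,m$, and
$V_k=V_k^{a,b}=\nu^{-1}C_m|_{H_k}$ is an isometric intertwiner.

\medskip

On $\Ff=\bigoplus H_k$ define $L_w\zeta=P(e_w\ot\zeta)$,
$R_w\zeta=P(\zeta\ot e_w)$, and $N_j=\tau_{\bar\jmath}R_{\bar\jmath}^*$, so that
$N_j\zeta=(\id\ot t^*)(\zeta\ot e_j)$. On $H_k$, $k\geq m$, we have
$\sum_{|w|=m}R_wR_w^*=\sum_{|w|=m}L_wL_w^*=\id$. Put $q_k=d_{k-1}/d_k$, with
$q_0=0$; then $q_k\leq q$ and $q_k=q+O(q^{2k})$. Wenzl's recursion for $P_{k+1}$
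amounts to the following relations on $H_k$, see \cite[Section~1]{HN}:
\begin{equation}\label{eq_wick}
  R_i^*R_j=\delta_{ij}-q_kN_i^*N_j,\qquad
  L_i^*L_j=\delta_{ij}-q_k\tau_i\tau_jL_{\bar\imath}L_{\bar\jmath}^*.
\end{equation}
By \cite[Lemma~A.4]{VV} we have $\|P_{k+1}-(\id\ot P_k)(P_k\ot\id)\|\lesssim
q^k$, whence
\begin{equation}\label{eq_comm}
  [L_i,R_j]=0,\qquad \big\|[L_i^*,R_j]|_{H_k}\big\|\lesssim q^k.
\end{equation}

\section{The adjoint representation of $\FO(Q)$}

In this section $Q$ is arbitrary. We split $\ad$ into pieces indexed by
cyclically reduced tensors, and we estimate their coefficients.

\subsection{Containment in the regular representation}

For a linear form $\psi$ on $\Aa$ put $\hat\psi_k=(\id\ot\psi)(v^k)\in B(H_k)$.
For $B\in B(H_k)$ put $x(B)=\sum B_{ji}v^k_{ij}$. Then
$\psi(x(B))=\Tr(B\hat\psi_k)$ and $x(B)x(B')=\sum_rx(V_r^*(B\ot B')V_r)$.

We call $\psi$ \emph{normal} if it extends to an element of $M_*$. The GNS
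representation of a normal positive form is contained in $\lambda$. Hence a
representation generated by vectors with normal vector forms is contained in a
multiple of $\lambda$.

\begin{lemma}\label{lem_normal}
  Let $\psi$ be a linear form on $\Aa$.
  \begin{enumerate}
  \item If all $\hat\psi_k$ commute with $F$ and
    $\sum\sqrt{n_kd_k}\,\|\hat\psi_k\|<\infty$, then $\psi$ is normal.
  \item If $\psi'=\psi(z'\,\cdot\,z)$ with $z,z'\in\Aa$, there is $s$ such that
    $\|\hat\psi'_k\|\lesssim\max_{|r-k|\leq s}\|\hat\psi_r\|$.
  \end{enumerate}
\end{lemma}

\begin{proof}
  (1) If $x(B)$ is the component in $\Aa_k$ of $x\in\Aa$, then
  \[
    2\|\lambda(x)\|^2\geq\|x(B)\|_2^2+\|x(B)^*\|_2^2
    =d_k^{-1}\sum|B_{ji}|^2(F_i^{-1}+F_j).
  \]
  Only entries with $F_i=F_j$ contribute to $\Tr(B\hat\psi_k)$, and for these
  $F_i^{-1}+F_j\geq2$. So the normal form $x\mapsto\psi(x(B))$ has norm at most
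  $\sqrt{d_k}\,\|\hat\psi_k\|_\HS\leq\sqrt{n_kd_k}\,\|\hat\psi_k\|$, and the sum of
  these forms converges in $M_*$.

  (2) If $z'$, $z$ are coefficients of $u'$, $u$, then $\hat\psi'_k$ is a slice
  of $(\id\ot\psi)(u'\ot v^k\ot u)$.
\end{proof}

\subsection{Cyclically reduced tensors}

As in \cite{FV}, the adjoint representation is the $*$-repre\-sen\-ta\-tion of
$A_o(Q)$ on $H$ given, for $x,y\in\Aa$, by
\[
  \ad(x)y=\sum x_{(1)}\,y\,f_{-1}(x_{(2)})S(x_{(3)}),
  \quad\text{that is,}\quad
  \ad(u_{ij})y=\sum_pF_p^{-1}u_{ip}\,y\,u_{jp}^*.
\]
We put $\phi_y=(y|\ad(\cdot)y)$. Let $\pi_0$ and $\ad^\circ$ be the restrictions
of $\ad$ to $\Kk_0=\overline{\ad(\Aa)\xi_0}$ and to $H^\circ=\Kk_0^\perp$. In the
unimodular case $\Kk_0=\CC\xi_0$.

Let $\Sigma$ be the unitary of $H_1^{\ot l}$ which moves the last leg to the
front. The formula for $v_{jp}^*$ gives
\begin{equation}\label{eq_ad}
  \ad(v_{ij})v_{\zeta,\xi}=
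  \tau_{\bar\jmath}\,v_{e_i\ot\zeta\ot e_{\bar\jmath},\,\Sigma(\xi\ot t)}.
\end{equation}

\begin{definition}
  For $l\geq2$, the space of \emph{cyclically reduced tensors} is
  \[
    E_l=\{\xi\in H_1^{\ot l}\mid(\id\ot t^*)\Sigma^j\xi=0\text{ for all }j\}
    \subset H_l.
  \]
  We put $E_0=\CC$, $E_1=H_1$, and $E_{l,\omega}=E_l\cap\Ker(\Sigma-\omega)$ for
  $l\geq1$, $\omega^l=1$.
\end{definition}

Every $E_{l,\omega}$ is non-zero, because the $l$ rotations of
$e_1^{\ot l-1}\ot e_3$ are orthonormal vectors of $E_l$.

For an intertwiner $T:H_u\ot H_{u'}\to H_{u''}\ot H_u$ we define
$T_{pi}=(\id\ot e_p^*)T(e_i\ot\id)$, where $(e_i)$ is the ONB of $H_u$, and
$\Theta(T)=\sum_pT_{pp}:H_{u'}\to H_{u''}$. These operators govern the
coefficients of $\ad$. Indeed, let $\zeta,\xi\in H_l$ and
$\zeta',\xi'\in H_{l'}$, and put $T_r=V_r^{l',k}V_r^{k,l*}$ for the common
summands $v^r$ of $v^k\ot v^l$ and $v^{l'}\ot v^k$. By \eqref{eq_kms} and
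\eqref{eq_schur},
\begin{equation}\label{eq_coeff}
  \begin{aligned}
    (v_{\zeta',\xi'}|\ad(v^k_{ij})v_{\zeta,\xi})
    &=F_j\sum_p(v_{\zeta',\xi'}v^k_{jp}|v^k_{ip}v_{\zeta,\xi})\\
    &=\sum_rd_r^{-1}\,(T_r(e_i\ot\zeta)|F^{-1}\zeta'\ot e_j)\,
    (\xi'|\Theta(T_r)\xi).
  \end{aligned}
\end{equation}

\begin{proposition}\label{prp_decomp}
  For a unit vector $\xi\in E_{l,\omega}$, let $\Kk_\xi$ be the closed
  $\ad$-invariant subspace generated by the $v_{\zeta,\xi}$, $\zeta\in H_l$. The
  class $\pi_{l,\omega}$ of the restriction of $\ad$ to $\Kk_\xi$ depends only on
  $(l,\omega)$. If $\xi$ runs over ONB's of all the $E_{l,\omega}$, then
  $H^\circ$ is the orthogonal sum of the $\Kk_\xi$.
\end{proposition}

\begin{proof}
  We use the standard normal form of annular diagrams \cite{GL,Jon}. Put
  $\cup=\id\ot t$ and $\cap=\cup^*$. Every intertwiner between tensor powers of
  $v$ is a linear combination of words in $\cup$, $\cap$ and $\Sigma$. For an
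  intertwiner $T:H_1^{\ot k}\ot H_1^{\ot l}\to H_1^{\ot l'}\ot H_1^{\ot k}$ the same
  is true of
  \[
    \Theta(T)=\mu^k(\id\ot t_k^*)(T\ot\id)\Sigma^k(\id\ot t_k).
  \]
  On $H_1^{\ot m}$, the map $\cap\Sigma^j\cup$ is a scalar if $m=0$ or if
  $j\equiv0$ modulo $m+2$. It equals $\mu\Sigma^{\pm1}$ if $m\geq1$ and
  $j\equiv\pm1$. In the remaining cases $t$ and $t^*$ occupy disjoint legs, and
  the map has the form $\Sigma^{j_1}{\cup}\,\Sigma^{j_2}{\cap}\,\Sigma^{j_3}$. So
  every word is a multiple of one in which all $\cap$'s stand to the right of
  all $\cup$'s.

  Between $\xi\in E_l$ and $\xi'\in E_{l'}$ only the powers of $\Sigma$ survive.
  Thus $(\xi'|\Theta(T)\xi)$ vanishes if $l\neq l'$, and otherwise equals
  $(\xi'|g(\Sigma)\xi)$ for a polynomial $g$ depending only on $T$. Apply this to
  the $T_r$, extended by zero. By \eqref{eq_coeff}, the spaces $\Kk_0$, $\Kk_\xi$
  are pairwise orthogonal and $\pi_{l,\omega}$ is well defined.

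  The orthogonal complement of $E_l$ in $H_1^{\ot l}$ is spanned by the vectors
  $\eta=\Sigma^j(\eta'\ot t)$. If $j\not\equiv1$ modulo $l$, then $v_{\zeta,\eta}$
  is a coefficient of $v^{\ot l-2}$. If $j\equiv1$, it lies in the $\ad$-module
  generated by such coefficients, by \eqref{eq_ad}. By induction on $l$ we get
  \begin{equation}\label{eq_lower}
    \eta\in H_1^{\ot l}\ominus E_l\ \Longrightarrow\
    v_{\zeta,\eta}\in\Kk_0\oplus\bigoplus_{m<l}\ \bigoplus_{\xi\in E_m}\Kk_\xi,
  \end{equation}
  where $\xi$ runs over the chosen basis vectors. Hence $\Kk_0$ and the $\Kk_\xi$
  span $H$.
\end{proof}

\subsection{Decay of coefficients}

The next proof combines the cyclicity of the trace with
\cite[Lemma~A.4]{VV}, as does the main estimate of \cite{FV}. For an eigenvector
of $\Sigma$ in $E_l$ the recursion closes in one step, whatever the matrix $Q$.

\begin{lemma}\label{lem_decay}
  Let $y$ belong to the linear span of the vectors $\ad(z)v_{\zeta,\xi}$ with
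  $z\in\Aa$, $l\geq1$, $\zeta\in H_l$ and $\xi\in E_l$. Then
  $\|(\id\ot\phi_y)(v^k)\|\lesssim(k+1)/d_k$.
\end{lemma}

\begin{proof}
  By Lemma~\ref{lem_normal}(2), Proposition~\ref{prp_decomp} and
  \eqref{eq_coeff}, it suffices to show that $(\xi|\Theta(T_r)\xi)=O(k)$ when
  $\xi=\sum\xi_we_w\in E_{l,\omega}$ and $0\leq m\leq l$ are fixed and
  $r=k+l-2m$. For $k\geq l$ and $\eta\in H_k$ we have
  $\nu V_r^{k,l*}(\eta\ot\xi)=W\eta$, where
  \[
    W=\sum_w\xi_w\,R_{w_l}\cdots R_{w_{m+1}}N_{w_m}\cdots N_{w_1}.
  \]
  Similarly $\nu V_r^{l,k*}(\xi\ot\eta)=\Lambda\eta$ for a polynomial $\Lambda$ in
  the $L_i$, $L_i^*$ which does not depend on $k$. Hence
  $(\xi|\Theta(T_r)\xi)=\nu^{-2}s_k$ with $s_k=\Tr_{H_k}(\Lambda^*W)$. An operator
  of norm $O(q^k)$ on $H_k$ has trace $O(n_kq^k)=O(1)$. So, up to a bounded error,
  we may commute left operators with right operators under the trace, and
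  replace $q_k$ with $q$.

  Assume $m<l$. Commute $R_{w_l}$ with $\Lambda^*$, carry it around the trace, and
  use $\Sigma\xi=\omega\xi$. This gives
  $s_k=\omega\Tr_{H_{k-1}}(\Lambda^*W')+O(1)$ with
  \[
    W'=\sum_w\xi_w\,R_{w_l}\cdots R_{w_{m+2}}N_{w_{m+1}}\cdots N_{w_2}R_{w_1}.
  \]
  By \eqref{eq_wick} we have $N_iR_j=t^*(e_j\ot e_i)-\mu q_kR_iN_j$ on $H_k$. We
  use this $m$ times to move the last $R$ to the left of the $N$'s. The scalar
  terms contribute nothing because $\xi\in H_l$, and we obtain
  $s_k=\omega(-\mu q)^ms_{k-1}+O(1)$. If $m=l$ we carry $N_{w_1}$ around the trace
  in the other direction and get $s_k=\bar\omega s_{k-1}+O(1)$. In both cases
  $s_k=O(k)$.
\end{proof}

\begin{theorem}\label{thm_contained}
  If $\FO(Q)$ is not unimodular, then $\lambda\simeq\lambda^{\oplus\infty}$ and
  $\ad^\circ$ is contained in $\lambda$. If $\FO(Q)$ is unimodular, then
  $\ad^\circ\ot\ad^\circ$ is contained in a multiple of $\lambda$.
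\end{theorem}

\begin{proof}
  In the unimodular case take $y$, $y'$ as in Lemma~\ref{lem_decay}. The vector
  form $\psi=(\phi_y\ot\phi_{y'})\Delta$ of $y\ot y'$ satisfies
  $\|\hat\psi_k\|\lesssim(k+1)^2/d_k^2$, so it is normal by
  Lemma~\ref{lem_normal}.

  In the non-unimodular case take $y=v_{\zeta,\xi}$, where $\xi\in E_l$, $l\geq1$,
  and $\zeta$ is an eigenvector of $F$. By \eqref{eq_coeff} the operators
  $(\id\ot\phi_y)(v^k)$ commute with $F$. Since $\rho q<1$ we have
  $\sum(k+1)\sqrt{n_k/d_k}<\infty$, so $\phi_y$ is normal. Thus $\ad^\circ$ is
  contained in a multiple of $\lambda$.

  It remains to see that $M$, and hence $M'$, is properly infinite. Suppose that
  $z\neq0$ is a central projection and that $\mathrm{tr}$ is a faithful tracial
  state on $zM$. The matrix $m_{ij}=\mathrm{tr}(zv^k_{ij}v^{k*}_{ij})$ is doubly
  stochastic, and $\sum_iF_im_{ij}=F_j$ by \eqref{eq_kms}. Therefore
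  $\sum m_{ij}(F_i-F_j)^2=0$, so that $zv^k_{ij}=0$ when $F_i\neq F_j$. Choosing
  $i$ with $F_i\leq1$ we get $h(z)=\sum_jh(zv^k_{ij}v^{k*}_{ij})\leq n_k/d_k\to0$,
  a contradiction.
\end{proof}

The summability of $\sqrt{n_k/d_k}$ was used in a similar way by Krajczok and
Wasilewski \cite{KW}, in their study of the algebra of class functions.

\section{The unimodular case}\label{sec_unimodular}

Throughout this section $d=n$, so that $F=\id$ and $h$ is a trace. Note that
$\|x(B)\|_2\leq\|B\|$. We first separate $\ad^\circ$ from $\lambda$;
irreducibility will then follow from Theorem~\ref{thm_contained}.

\subsection{Disjointness from the regular representation}\label{sec_disjoint}

\begin{lemma}\label{lem_fixed}
  Let $E$ be a finite-dimensional Hilbert space and let $X_k\in B(E)\ot\Aa_k$ be
  a sequence whose matrix entries are bounded for $\|\cdot\|_2$. Then the
  operators $(\id\ot\lambda)(X_k)$ have no common non-zero fixed vector.
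\end{lemma}

\begin{proof}
  The projection $p$ onto the common fixed vectors lies in $B(E)\ot M$, and
  $(\Tr\ot h)(p)=(\Tr\ot h)(X_kp)=(p|X_k)$. This tends to $0$, because $(X_k)$ is
  a bounded orthogonal sequence.
\end{proof}

For $\xi\in H_1^{\ot l}$ put $Y_\xi=v^{\ot l}(\xi\ot1)\in H_1^{\ot l}\ot H$. For an
intertwiner $T:H_k\ot H_1^{\ot l}\to H_1^{\ot l}\ot H_k$ put
$X(T)=\sum T_{pi}\ot v^k_{ip}$. Its entries are of the form $x(B)$ with
$\|B\|\leq\|T\|$. The intertwining relation reads
$\sum_i(T_{pi}\ot v^k_{is})v^{\ot l}=\sum_jv^{\ot l}(T_{js}\ot v^k_{pj})$. Multiplying
on the right by $1\ot v^{k*}_{ps}$ and summing over $p$, $s$ we obtain
\begin{equation}\label{eq_tube}
  (\id\ot\ad)(X(T))\,Y_\xi=Y_{\Theta(T)\xi}.
\end{equation}

We apply this to the Kauffman braiding \cite{KL}. Choose $A\in\CC$ with
$A^2=-\mu q$, let $D_i$ be $\mu tt^*$ acting on the legs $i$, $i+1$, and put
$\beta_i=A+A^{-1}D_i$, with inverse $A^{-1}+AD_i$. The map
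$\beta_{v,v}=\beta_1$ extends to a braiding of the corepresentation category: a
family of invertible intertwiners $\beta_{u,u'}:H_u\ot H_{u'}\to H_{u'}\ot H_u$
which is natural and multiplicative in each variable.

In particular $\beta_{v^k,v}$ is the restriction of $\beta_1\cdots\beta_k$ to
$H_k\ot H_1$. In the expansion of this product only $\id$ and the words
$D_jD_{j+1}\cdots D_k$ survive, and these words have norm $d$. The inverse is
treated likewise, so that
\begin{equation}\label{eq_braid}
  \|\beta_{v^k,v}^{\pm1}\|\leq d\sum_{s=0}^k|A|^{k-2s}\lesssim|A|^{-k}.
\end{equation}

\begin{proposition}\label{prp_disjoint}
  The representations $\ad^\circ$ and $\lambda$ are disjoint.
\end{proposition}

\begin{proof}
  Fix $\xi\in E_{l,\omega}$ and put $\Theta_u=\Theta(\beta_{u,v^{\ot l}})$. The
  braiding axioms give $\Theta_{u\oplus u'}=\Theta_u+\Theta_{u'}$ and
  $\Theta_{u\ot u'}=\Theta_u\Theta_{u'}$, hence $\Theta_{v^k}=U_k(\Theta_v)$. In the
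  expansion of $\beta_{v,v^{\ot l}}=\beta_l\cdots\beta_1$ on $H_1\ot\xi$, only $\id$
  and the words $D_j\cdots D_1$ survive. We have $\Theta(\id)=\Sigma$ and
  $\Theta(D_l\cdots D_1)=\Sigma^{-1}$. For $0<j<l$ the map $\Theta(D_j\cdots D_1)$
  factors through $(t^*\ot\id)\Sigma$, so it kills $\xi$. Therefore
  \[
    \Theta_{v^k}\xi=\vartheta_k\xi,\qquad
    \vartheta_k=U_k(A^l\omega+A^{-l}\omega^{-1}),\qquad
    |\vartheta_k|\asymp|A|^{-kl}.
  \]
  By \eqref{eq_braid} we have $\|\beta_{v^k,v^{\ot l}}\|\lesssim|A|^{-kl}$, so the
  elements $X_k=\vartheta_k^{-1}X(\beta_{v^k,v^{\ot l}})$ satisfy the hypothesis of
  Lemma~\ref{lem_fixed}. If $\Phi$ intertwines $\ad^\circ$ with $\lambda$, they all
  fix $(\id\ot\Phi)Y_\xi$ by \eqref{eq_tube}. So this vector is zero, and $\Phi$
  vanishes on $\Kk_\xi$.
\end{proof}

\subsection{Irreducibility}\label{sec_irred}

Since $h$ is a trace, $\Vv(x\ot y)=(x\ot1)\Delta(y)$ defines a unitary of
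$H\ot H$. It preserves $H\ot H^\circ$, and it intertwines $\ad\ot\ad$ with the
representation
\[
  \tilde\pi(z)(x\ot y)=\sum z_{(1)}xS(z_{(3)})\ot\ad(z_{(2)})y.
\]
As $\Delta(\Aa_k)\subset\Aa_k\ot\Aa_k$, a vector $y\in H$ belongs to $\Aa$ as soon
as $\Vv(\xi_0\ot y)$ lies in the algebraic tensor product of $\Aa$ and $H$.

\begin{theorem}\label{thm_unimodular}
  If $\FO(Q)$ is unimodular, then
  $\ad^\circ\simeq\bigoplus_{l\geq1}\bigoplus_{\omega^l=1}(\dim
  E_{l,\omega})\,\pi_{l,\omega}$, and the representations $\pi_{l,\omega}$ are
  irreducible, pairwise inequivalent and disjoint from $\lambda$.
\end{theorem}

\begin{proof}
  Let $\Phi\in B(H^\circ)$ commute with $\ad^\circ$. Then $\id\ot\Phi$ commutes with
  $\tilde\pi$, so $\Vv^*(\id\ot\Phi)\Vv$ commutes with
  $\ad\ot\ad^\circ=\ad^\circ\oplus(\ad^\circ\ot\ad^\circ)$. These two summands are
  disjoint by Theorem~\ref{thm_contained} and Proposition~\ref{prp_disjoint}.
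  Hence $\Vv^*(\id\ot\Phi)\Vv$ preserves $\xi_0\ot H^\circ$.

  For $y\in\Aa_l$, $l\geq1$, we thus have $(\id\ot\Phi)\Delta(y)=\Vv(\xi_0\ot y')$
  for some $y'$, which must lie in $\Aa$. Applying $\epsilon\ot\id$ gives
  $y'=\Phi y$. Applying $\id\ot\epsilon$ then gives, for $\zeta,\xi\in H_l$,
  \[
    \Phi v_{\zeta,\xi}=v_{\zeta,\eta}\quad\text{with}\quad
    \eta=\sum_i\epsilon(\Phi v_{e_i,\xi})\,e_i\in H_l.
  \]

  Now let $\xi\in E_{l,\omega}$ and $\xi'\in E_{l',\omega'}$ be basis vectors with
  $l\leq l'$, and let $\Phi:\Kk_\xi\to\Kk_{\xi'}$ be an intertwiner, extended by
  zero. Project $v_{\zeta,\eta}$ onto $\Kk_{\xi'}$ using \eqref{eq_lower}. If
  $l<l'$ we find $\Phi=0$. If $l=l'$ we find $(\id\ot\Phi)Y_\xi=sY_{\xi'}$ with
  $s=(\xi'|\eta)$. For $\xi=\xi'$ this means $\Phi=s\,\id$, so $\pi_{l,\omega}$ is
  irreducible. Finally \eqref{eq_tube}, with $k=1$ and $T=\id$, gives
  $s\omega=s\omega'$. So $\Phi=0$ when $\omega\neq\omega'$.
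\end{proof}

\section{The non-unimodular case}

Throughout this section $d>n$, so that $\kappa>1$. It remains to study $\pi_0$,
which is the GNS representation of $\phi=\phi_{\xi_0}$. By \eqref{eq_kms} and
\eqref{eq_schur} we have
\[
  \hat\phi_k=\gamma_k\,\id,\qquad\gamma_k=n_k/d_k\asymp\gamma^k,\qquad
  \gamma=\rho q.
\]
Thus $\phi$ is one of the central states of \cite{DFY}. Since
$n^3-3n=\rho^3+\rho^{-3}$, the condition $d\geq n^3-3n$ is equivalent to
$\rho^3q\leq1$.

\subsection{Concatenation of reduced tensors}

Define an antiunitary $J$ of $H_1^{\ot k}$ by $Je_w=\sgn(\tau_w)e_{\bar w}$. It
reverses tensor products, and $Jt=\mu t$, $JF=F^{-1}J$. So it preserves $H_k$, and
$JR_iJ^{-1}=\pm L_{\bar\imath}$. Let $\Pi$ be the projection of $\Ff$ onto
$\Ker N_1=\Ker R_2^*$, and put $G_m=H_m\cap(e_1\ot H_1^{\ot m-2}\ot e_1)$ for
$m\geq2$. By the definition of $H_k$ we have $\Pi H_a\ot G_m\subset H_{a+m}$.

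\begin{lemma}\label{lem_concat}
  The following statements hold, and so do those obtained by exchanging the
  letters $1$ and $2$, or left and right.
  \begin{enumerate}
  \item We have $\dim G_m\gtrsim\rho^m$.
  \item The operators $R_2$ and $\Pi R_1$ are bounded below, and
    $\Pi\in C^*(1,R_2)$.
  \item There is a constant $K$ such that
    $\sum_{w\in\mathcal W}\rho^{-|w|}\|Pe_w\|^2\leq K$ for every set $\mathcal W$ of
    words none of which is a proper prefix of another.
  \end{enumerate}
\end{lemma}

\begin{proof}
  (1) We have $G_m\simeq H_{m-2}\cap\Ker L_2^*\cap\Ker R_2^*$. Its dimension is at
  least $n_{m-2}-2n_{m-3}\geq(1-2/\rho)n_{m-2}$, where $n_{-1}=0$.

  (2) Since $n\geq3$ we have $q(\tau_1^2+\tau_2^2)\leq q(d-1)=1-q+q^2$. So for
  $\zeta,\zeta'\in H_k$, \eqref{eq_wick} gives
  \[
    \|R_1\zeta+R_2\zeta'\|^2
    =\|\zeta\|^2+\|\zeta'\|^2-q_k\|N_1\zeta+N_2\zeta'\|^2
    \geq(q-q^2)(\|\zeta\|^2+\|\zeta'\|^2).
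  \]
  Thus $R_2$ is bounded below, $\Pi=1-R_2(R_2^*R_2)^{-1}R_2^*$, and minimizing over
  $\zeta'$ shows that $\Pi R_1$ is bounded below.

  (3) We may assume that $\mathcal W$ is finite. For large $k$, the vectors
  $e_w\ot e_1\ot\eta$, with $w\in\mathcal W$ and $\eta$ in an ONB of $G_{k-|w|-1}$,
  are orthonormal. Moreover $\|P_k(e_w\ot e_1\ot\eta)\|\geq\|\Pi R_1Pe_w\|$. Hence
  $n_k=\Tr P_k\gtrsim\sum_{w}\rho^{k-|w|}\|Pe_w\|^2$.
\end{proof}

\subsection{Large quantum dimension}

For $Z\in B(H_a\ot H_b)$ let $\psi_Z$ be the form such that
$(\id\ot\psi_Z)(v^k)=d_k^{-1}V_k^*ZV_k$ if $v^k\subset v^a\ot v^b$, and $0$
otherwise. By \eqref{eq_kms} and \eqref{eq_schur}, matrix units satisfy
$\psi_{e_{ij}\ot e_{pr}}(x)=F_iF_r^{-1}h(v^{a*}_{ij}xv^{b*}_{pr})$. Consequently,
for $X\in B(H_a)$ and $Y\in B(H_b)$,
\begin{equation}\label{eq_vector}
  \psi_{X\ot Y}=(\xi_X|\lambda(\cdot)\eta_Y),\qquad
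  \xi_X=\sum\overline{X_{ij}}F_iv^a_{ij},\qquad
  \eta_Y=\sum Y_{pr}F_r^{-1}v^{b*}_{pr}.
\end{equation}
These vectors exhaust $\Aa_a$ and $\Aa_b$, and their norms are respectively
\[
  \|X\|_+=d_a^{-1/2}\|F^{1/2}X\|_\HS\quad\text{and}\quad
  \|Y\|_-=d_b^{-1/2}\|YF^{-1/2}\|_\HS.
\]
Since $C_p=\sum_{|w|=p}\tau_wR_w\ot L_{\bar w}$, we also have
\begin{equation}\label{eq_contract}
  C_p^*(X\ot Y)C_p=\sum_{|w|=|w'|=p}\tau_w\tau_{w'}\,
  R_w^*XR_{w'}\ot L_{\bar w}^*YL_{\bar w'}.
\end{equation}

\begin{lemma}\label{lem_top}
  Let $X_a\in B(H_a)$, $Y_b\in B(H_b)$ be sequences with
  $\|X\|_+^2:=\sum\|X_a\|_+^2<\infty$ and $\|Y\|_-^2:=\sum\|Y_b\|_-^2<\infty$. Then
  the form $\psi$ given by
  $\hat\psi_k=d_k^{-1}\sum_{a+b=k}P_k(X_a\ot Y_b)P_k$ is normal.
\end{lemma}

\begin{proof}
  By truncation it suffices to prove $\|\psi\|_{M_*}\lesssim\|X\|_+\|Y\|_-$ for
  finitely supported sequences. Fix $a$, $b$ for a moment and put
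  $y_j=[j][a+b+1-j]$. The numerators in \eqref{eq_theta} are $y_m-y_j$. For
  $0\leq m\leq\min(a,b)$ we have the telescoping identity
  \[
    \sum_{p=0}^{\min(a,b)}\ \prod_{j=0}^{p-1}\frac{y_j-y_m}{y_{j+1}}
    =\prod_{j=1}^{\min(a,b)}\Big(1-\frac{y_m}{y_j}\Big)=\delta_{m,0}.
  \]
  On $\Aa_{a+b-2m}$ the form $\psi_{C_p^*ZC_p}$ equals $\psi_Z$ times the scalar
  \eqref{eq_theta}; this holds also for $p>m$, when both vanish. The identity
  therefore isolates the top degree of $\psi_Z$, and we get
  \[
    \psi=\sum_{p\geq0}(-1)^p\sum_{a,b\geq p}c_p(a,b)\,\psi_{C_p^*(X_a\ot Y_b)C_p},
  \]
  where
  \[
    c_p(a,b)=\prod_{j=0}^{p-1}\frac{[a-j][b-j]}{[j+1][a+b-j]}
    =q^{p^2}\prod_{j=0}^{p-1}
    \frac{(1-q^{2(a-j)})(1-q^{2(b-j)})}{(1-q^{2j+2})(1-q^{2(a-j)}q^{2b})}.
  \]

  Expanding the factors $(1-q^{2(a-j)}q^{2b})^{-1}$ in geometric series, we write
  $c_p(a,b)=\sum_sg_s(a)g'_s(b)$ for $a,b\geq p$, with
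  $\sum_s\|g_s\|_\infty\|g'_s\|_\infty\leq q^{p^2}(1-q^2)^{-2p}$. Next we use
  \eqref{eq_contract}, which has $n^{2p}$ terms with
  $|\tau_w\tau_{w'}|\leq\kappa^p$. From $FR_w=\tau_w^2R_wF$ and
  $d_a\leq d^pd_{a-p}$ we get $\|R_w^*X_aR_{w'}\|_+\leq(\kappa d)^{p/2}\|X_a\|_+$,
  and similarly for $Y_b$. For fixed $p$, $s$, $w$, $w'$, the sum over $a$ and $b$
  is a single coefficient of $\lambda$ by \eqref{eq_vector}. Hence
  \[
    \|\psi\|_{M_*}\leq\sum_pq^{p^2}
    \big(n^2\kappa^2d\,(1-q^2)^{-2}\big)^p\,\|X\|_+\|Y\|_-,
  \]
  and the series converges.
\end{proof}

\begin{proposition}\label{prp_large}
  If $\rho^3q\leq1$, then $\phi$ is normal.
\end{proposition}

\begin{proof}
  The form $\phi$ is a linear combination of the two forms given by
  $\hat\psi_k=\rho^{\pm k}d_k^{-1}\id$. The one with the minus sign is normal by
  Lemma~\ref{lem_normal}. We apply Lemma~\ref{lem_top} to the other.

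  Call $\tau_w^2$ the weight of $w$. Let $\mathcal E$ be the set of words whose
  weight is smaller than that of each proper prefix, and $\mathcal G$ the set of
  words whose weight is at least that of each suffix. The empty word counts as a
  prefix and as a suffix, and belongs to both sets. Every word factors uniquely
  as $w'w''$ with $w'\in\mathcal E$, $w''\in\mathcal G$: namely $w'$ is its shortest
  prefix of minimal weight. Therefore the operators
  \[
    X_a=\rho^a\sum_{w\in\mathcal E,\,|w|=a}P_ae_we_w^*P_a,\qquad
    Y_b=\rho^b\sum_{w\in\mathcal G,\,|w|=b}P_be_we_w^*P_b
  \]
  satisfy $\sum_{a+b=k}P_k(X_a\ot Y_b)P_k=\rho^kP_k$. Since $0\leq X_a\leq\rho^a$,
  $0\leq Y_b\leq\rho^b$ and $\rho^{2a}/d_a\leq(\rho^2q)^a\leq\rho^{-a}$, we have
  \[
    \|X\|_+^2\leq\sum_{w\in\mathcal E}\tau_w^2\,\rho^{-|w|}\|Pe_w\|^2,\qquad
    \|Y\|_-^2\leq\sum_{w\in\mathcal G}\tau_w^{-2}\rho^{-|w|}\|Pe_w\|^2.
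  \]

  Fix an integer $s\geq0$ and consider the $w\in\mathcal E$ with
  $\kappa^{-s-1}<\tau_w^2\leq\kappa^{-s}$. Appending the letter $2$ produces words of
  weight at most $\kappa^{-s-1}$, all of whose proper prefixes have weight larger
  than $\kappa^{-s-1}$. So none of them is a proper prefix of another. As $R_2$ is
  bounded below, Lemma~\ref{lem_concat}(3) shows that these $w$ contribute
  $O(\kappa^{-s})$ to the first sum, which is thus finite. For the second sum we
  put the letter $1$ in front of the $w\in\mathcal G$ with
  $\kappa^s\leq\tau_w^2<\kappa^{s+1}$, and argue with suffixes.
\end{proof}

\subsection{Small quantum dimension}

We assume here that $\rho^3q>1$. We will test $\phi$ on tensors made of blocks of
weight $1$.

\begin{lemma}\label{lem_block}
  There exist $p\geq2$ and a subspace $\Bb\subset H_p$ such that $F=\id$ on $\Bb$,
  $\Bb^{\ot r}\ot e_1\subset G_{rp+1}$ for all $r\geq1$, and
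  $\theta=(\dim\Bb)^{1/p}$ satisfies $\theta\rho^2q>1$.
\end{lemma}

\begin{proof}
  The operator $F$ preserves $G_m$ and has at most $(m+1)^n$ eigenvalues on it.
  So it has an eigenspace $G\subset G_m$ with $\dim G\gtrsim\rho^m(m+1)^{-n}$. Put
  $\Bb=G\ot e_3\ot JG\ot e_{\bar3}$ and $p=2m+2$. The vectors of $JG$ begin and end
  with $e_2$, and $3,\bar3\notin\{1,2\}$, so the first two properties hold. The
  last one holds for large $m$, because $\rho^3q>1$.
\end{proof}

A \emph{density} will mean a positive operator of trace $1$ which commutes with
$F$. We fix $\Bb$, and we let $\varpi$ be the density $\theta^{-p}P_\Bb$, where
$P_\Bb$ is the projection onto $\Bb$. The next proof adapts the one of Property RD
\cite{Ver07}, which survives for elements built from such blocks.

\begin{proposition}\label{prp_nontempered}
  The representation $\pi_0$ is not weakly contained in $\lambda$.
\end{proposition}

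\begin{proof}
  Let $k=rp$, $B=\varpi^{\ot r}$ and $x=x(B)$. Take $X\in B(H_a)$, $Y\in B(H_b)$
  with $a+b-2m=k$, and put $X'=F^{1/2}X$, $Y'=YF^{-1/2}$. When we express
  \eqref{eq_contract} through $X'$ and $Y'$, the factors $\tau_w\tau_{w'}$ cancel up
  to sign:
  \[
    C_m^*(X\ot Y)C_m=(F^{-1/2}\ot\id)Z(\id\ot F^{1/2}),\qquad
    Z=\sum\pm R_w^*X'R_{w'}\ot L_{\bar w}^*Y'L_{\bar w'}.
  \]
  By the Cauchy--Schwarz inequality $\|Z\|_\HS\leq\|X'\|_\HS\|Y'\|_\HS$. The support
  of $B$ lies in the span of words whose prefixes and suffixes all have weight in
  $[\kappa^{-p},\kappa^p]$. Hence
  $\|(\id\ot F^{1/2})B(F^{-1/2}\ot\id)\|_\HS\leq\kappa^p\theta^{-k/2}$, and
  \eqref{eq_vector} gives
  \[
    |(\xi_X|\lambda(x)\eta_Y)|\leq
    \frac{\sqrt{d_ad_b}}{\nu^2d_k}\,\kappa^p\theta^{-k/2}\|\xi_X\|\|\eta_Y\|
    \lesssim(q/\theta)^{k/2}\|\xi_X\|\|\eta_Y\|.
  \]
  This bounds all non-zero blocks $\Aa_b\to\Aa_a$ of $\lambda(x)$, and they satisfy
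  $|a-b|\leq k$. So $\|\lambda(x)\|\lesssim k(q/\theta)^{k/2}$. As
  $\phi(x)=\gamma_k$, we obtain
  $\phi(x)/\|\lambda(x)\|\gtrsim k^{-1}(\theta\rho^2q)^{k/2}\to\infty$.
\end{proof}

To prove irreducibility we approximate the projection onto $\CC\xi_0$ by operators
$\pi_0(x(B))/\gamma_k$. For a density $B$ on $H_k$ put $\bar B=JBJ^{-1}$. The
formula for $v_{ij}^*$ gives $x(B)^*=x(\bar B)$. Let $B_{[j]}$ be the density on
$H_j$ obtained by tracing out the last $k-j$ legs, and put
\[
  I(B)=\sum_{j=0}^k(\rho^2q)^{-j}\|F^{-1}B_{[j]}\|.
\]

\begin{lemma}\label{lem_moment}
  For fixed $\eta\in\ad(\Aa)\xi_0$ and all densities $B$ on $H_k$ we have
  $\|\pi_0(x(B))\eta\|^2\lesssim\gamma_k^2\,I(B)$.
\end{lemma}

\begin{proof}
  By Lemma~\ref{lem_normal}(2) we have $\|(\id\ot\phi_\eta)(v^r)\|\lesssim\gamma^r$.
  Since $\bar B\ot B$ is positive,
  \[
    \phi_\eta(x(\bar B)x(B))
    \lesssim\sum_j\gamma^{2k-2j}\Tr\big(V_{2k-2j}^*(\bar B\ot B)V_{2k-2j}\big)
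    \lesssim\sum_j\gamma^{2k-2j}q^j\Tr\big(C_j^*(\bar B\ot B)C_j\big).
  \]
  The last trace equals $t_j^*(\overline{B_{[j]}}\ot B_{[j]})t_j$. As
  $t_j=\mu^j\sum|\tau_w|^{-1}Je_w\ot e_w$, this is
  $\Tr(F^{-1}B_{[j]}^2)\leq\|F^{-1}B_{[j]}\|$. Finally
  $\gamma^{-2}q=(\rho^2q)^{-1}$.
\end{proof}

Let $\mathcal L$, resp.\ $\mathcal R$, be the span of the operators $L_wL_{w'}^*$,
resp.\ $R_wR_{w'}^*$, with $|w|=|w'|\geq0$. For a form $\psi$ put
$\tilde\psi=\bigoplus\gamma_k^{-1}\hat\psi_k$. We write $\equiv$ for equality modulo
compact operators on $\Ff$.

\begin{lemma}\label{lem_factor}
  There are maps $\mathsf L:\Aa\to\mathcal L$ and $\mathsf R:\Aa\to\mathcal R$,
  sending $1$ to $\id$, such that
  $\tilde\psi\equiv\mathsf L(z')\mathsf R(z)$ for $\psi=\phi(z'\,\cdot\,z)$.
\end{lemma}

\begin{proof}
  We have $\tilde\phi=\id$. If $\psi'=\psi(\,\cdot\,v_{ij})$, the decomposition of
  $v^k\ot v$ gives
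  $\hat\psi'_k=R_i^*\hat\psi_{k+1}R_j+q_kN_i^*\hat\psi_{k-1}N_j$. For bounded
  $\tilde\psi$ it follows that
  $\tilde\psi'\equiv\gamma R_i^*\tilde\psi R_j+q\gamma^{-1}N_i^*\tilde\psi N_j$. A
  similar formula with left operators holds for $\psi(v_{ij}\,\cdot\,)$. By
  \eqref{eq_wick}, a polynomial of degree $0$ in the right, resp.\ left, operators
  lies in $\mathcal R$, resp.\ $\mathcal L$, modulo compacts. Induction on the length
  of a monomial $z'$ now settles the case $z=1$. Since $\mathsf L(z')$ commutes with
  the right operators modulo compacts, by \eqref{eq_comm}, a second induction on
  $z$ finishes the proof.
\end{proof}

\begin{proposition}\label{prp_pure}
  The representation $\pi_0$ is irreducible.
\end{proposition}

\begin{proof}
  Let $\Omega_k$ be the density $F/d_k$ on $H_k$. By \eqref{eq_kms} we have
  $\pi_0(x(\Omega_k))\xi_0=\gamma_k\xi_0$. By \eqref{eq_wick} we have
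  $\sum_iR_i^*FR_i=(d-q_k)F=d_{k+1}F/d_k$ on $H_k$, so that
  $(\Omega_k)_{[j]}=\Omega_j$.

  By Lemma~\ref{lem_concat}, $W=\Pi R_1(R_1^*\Pi R_1)^{-1/2}$ is an isometry in
  $C^*(1,R_1,R_2)$, and $FW=\kappa WF$. So $\alpha_m=W\Omega_{m-1}W^*$ is a density on
  $H_m$, supported in $\Ker N_1$, and $\alpha_m\leq\kappa d\,\Omega_m$. Exchanging the
  letters $1$ and $2$ we get a density $\alpha'_m\leq\kappa d\,\Omega_m$ supported in
  $\Ker N_2$. The conditions on the supports ensure that
  \[
    B_m=\alpha_m\ot\varpi^{\ot r}\ot e_1e_1^*\ot\bar\alpha'_m
  \]
  is a density on $H_k$, where $k=2m+rp+1$ and $r=r(m)\geq1$ is to be chosen. We
  put $x_m=x(B_m)/\gamma_k$.

  We first bound $I(B)$ for $B=B_m$ and $B=\bar B_m$. In both cases
  \[
    \|F^{-1}B_{[j]}\|\lesssim
    \begin{cases}
      q^j & \text{if } j\leq m,\\
      q^m\theta^{-(j-m)} & \text{if } m<j\leq m+rp+1,\\
      q^m\theta^{-rp}\kappa^m & \text{if } j>m+rp+1.
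    \end{cases}
  \]
  Up to constants, the three ranges contribute to $I(B)$ at most
  $\sum_j\rho^{-2j}$, $\rho^{-2m}\sum_i(\theta\rho^2q)^{-i}$ and
  $K_m(\theta\rho^2q)^{-rp}$, where $K_m$ does not depend on $r$. So we can choose
  $r(m)$ such that $I(B_m)$ and $I(\bar B_m)$ are bounded. By
  Lemma~\ref{lem_moment}, the sequences $\pi_0(x_m)\eta$ and $\pi_0(x_m^*)\eta$ are
  then bounded for each $\eta\in\ad(\Aa)\xi_0$.

  Next fix $z,z'\in\Aa$ and write $\mathsf L=\mathsf L(z')$,
  $\mathsf R=\mathsf R(z)$. For words $w,w',u,u'$ we have
  $L_wL_{w'}^*R_uR_{u'}^*\equiv L_wR_uR_{u'}^*L_{w'}^*$, and in high degrees the latter
  operator is $P(e_we_{w'}^*\ot\id\ot e_ue_{u'}^*)P$. As $B_m$ is a tensor product,
  Lemma~\ref{lem_factor} gives
  \[
    \phi(z'x_mz)=\Tr(B_m\mathsf L\mathsf R)+o(1)
    =\Tr(\alpha_m\mathsf L)\Tr(\bar\alpha'_m\mathsf R)+o(1).
  \]
  Moreover $W^*\mathsf LW\equiv\mathsf L$ by \eqref{eq_comm}, so that
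  \[
    \Tr(\alpha_m\mathsf L)=\Tr(\Omega_{m-1}\mathsf L)+o(1)
    =\gamma_{m-1}^{-1}\phi(z'x(\Omega_{m-1}))+o(1)=\phi(z')+o(1).
  \]
  In the same way $\Tr(\bar\alpha'_m\mathsf R)=
  \gamma_{m-1}^{-1}\phi(x(\Omega_{m-1})^*z)+o(1)=\phi(z)+o(1)$. Thus
  $\phi(z'x_mz)\to\phi(z')\phi(z)$.

  It follows that $\pi_0(x_m)\eta$ and $\pi_0(x_m^*)\eta$ converge weakly to
  $(\xi_0|\eta)\xi_0$ for all $\eta\in\ad(\Aa)\xi_0$. If $\Phi$ commutes with $\pi_0$,
  we pass to the limit in
  $(\eta|\Phi\pi_0(x_m)\xi_0)=(\pi_0(x_m^*)\eta|\Phi\xi_0)$ and obtain
  $(\eta|\Phi\xi_0)=(\eta|\xi_0)(\xi_0|\Phi\xi_0)$. So $\Phi\xi_0\in\CC\xi_0$, and
  $\Phi$ is scalar because $\xi_0$ is cyclic.
\end{proof}

Theorem~\ref{thm_contained} and Propositions~\ref{prp_large},
\ref{prp_nontempered} and~\ref{prp_pure} together yield:

\begin{theorem}\label{thm_threshold}
  Assume that $\FO(Q)$ is not unimodular.
  \begin{enumerate}
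  \item If $d\geq n^3-3n$, then $\ad$ is contained in $\lambda$.
  \item If $d<n^3-3n$, then $\ad=\pi_0\oplus\ad^\circ$, where $\ad^\circ$ is contained
    in $\lambda$, and $\pi_0$ is irreducible and not weakly contained in
    $\lambda$.
  \end{enumerate}
\end{theorem}

\begin{remark}\label{rk_factor}
  When $M$ is a factor of type III, every non-zero subrepresentation of $\lambda$
  is equivalent to $\lambda$. The theorem then reads $\ad\simeq\lambda$ in case (1)
  and $\ad\simeq\pi_0\oplus\lambda$ in case (2). By \cite[Theorem~7.1]{VV} this
  applies whenever $1<\kappa\leq d/\sqrt5$.
\end{remark}

\section{Cocycles and Property (HH)}

A cocycle in a representation $\pi$ is a linear map $c:\Aa\to H_\pi$ such that
$c(xy)=\pi(x)c(y)+c(x)\epsilon(y)$. The cocycles $(\pi(\cdot)-\epsilon)\eta$ are the
coboundaries, and $H^1(\FO(Q),\pi)$ is the quotient. As in \cite{FV}, $c$ is called
proper if the operators $g_k=(\id\ot c)(v^k):H_k\to H_k\ot H_\pi$ satisfy
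$g_k^*g_k\geq a_k\id$ with $a_k\to\infty$. Property strong (HH) asks for a proper
cocycle in a representation weakly contained in $\lambda$.

\subsection{A twisted cocycle}

For arbitrary $Q$, put
\[
  \mathfrak g=\{X\in B(H_1)\mid
  X_{\bar\jmath\bar\imath}=-\tau_i\tau_jX_{ij}\text{ for all }i,j,
  \text{ and }\Tr(FX)=0\}.
\]
This space contains $e_{13}-\tau_1\tau_3e_{\bar32}\neq0$. The first condition is
equivalent to each of the relations $(F^{-1}\ot X+X\ot\id)t=0$ and
$t^*(F^{-1}\ot X+X\ot\id)=0$. In the unimodular case $\mathfrak g$ is therefore the
Lie algebra $\mathfrak{so}_n(\CC)$ if $\mu=1$, and $\mathfrak{sp}_n(\CC)$ if $\mu=-1$.

As an algebra, $\Aa$ is presented by the relations $(v\ot v)t=t$ and
$t^*(v\ot v)=t^*$. So for $X\in\mathfrak g$ there is a form $\partial$ with
$\partial(v_{ij})=X_{ij}$ such that
$\big(\begin{smallmatrix}f_{-1}&\partial\\0&\epsilon\end{smallmatrix}\big)$ is a
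homomorphism $\Aa\to M_2(\CC)$. The rule
$\partial(xy)=f_{-1}(x)\partial(y)+\partial(x)\epsilon(y)$ shows that
\[
  c_X(x)=\sum x_{(1)}\partial(x_{(2)})S(x_{(3)})
\]
is a cocycle in $\ad$. In the unimodular case this is the formula of \cite{FV}.

\begin{lemma}\label{lem_proper}
  For $0\neq X\in\mathfrak g$, the cocycle $c_X$ takes its values in a copy of
  $\pi_{2,-\mu}$ inside $\ad^\circ$. It satisfies
  $g_k^*g_k=\Tr(FX^*X)\,U_k'(d)/U_k(d)$, and it is proper.
\end{lemma}

\begin{proof}
  We have $c_X(v_{ij})=\tau_j^{-1}v_{e_i\ot e_{\bar\jmath},\xi}$ with
  $\xi=(X\ot\id)t$. The conditions defining $\mathfrak g$ say that
  $\Sigma\xi=-\mu\xi$ and $t^*\xi=0$, that is, $\xi\in E_{2,-\mu}$. This proves the
  first assertion.

  Put $X_u=(\id\ot\partial)(u)$ and $\ell(u)=\Tr(FX_u^*X_u)$. Since
  $(\id\ot c_X)(u)=u(X_u\ot1)u^*$, we have $g_k^*g_k=\ell(v^k)/d_k$. From
  $X_{u\ot v}=F^{-1}\ot X+X_u\ot\id$ and $\Tr(FX)=0$ we get
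  \[
    \ell(v^{k+1})+\ell(v^{k-1})=\ell(v^k\ot v)=d_k\,\ell(v)+d\,\ell(v^k).
  \]
  This is the differentiated Chebyshev recursion, and $\ell(v^0)=0$. So
  $\ell(v^k)=\ell(v)U'_k(d)$. The $k$ roots of $U_k$ lie in $[-2,2]$, whence
  $U_k'(d)/U_k(d)\geq k/(d+2)$.
\end{proof}

\subsection{Cohomology}

Let $\chi=\sum v_{ii}$. We have $\|\lambda(\chi)\|=2<n=\epsilon(\chi)$ by
\cite{Ban}. Hence, in a representation weakly contained in $\lambda$, each
cohomology class contains exactly one cocycle which vanishes at $\chi$.

The next lemma is the vanishing theorem of \cite{Ver12} in the form that we need.
We include a short proof based on Section~\ref{sec_disjoint}.

\begin{lemma}[cf.\ \cite{Ver12}]\label{lem_vanish}
  If $\FO(Q)$ is unimodular, a cocycle $c$ in a multiple of $\lambda$ with
  $c(\chi)=0$ is zero.
\end{lemma}

\begin{proof}
  Taking coordinates, we may assume that $c$ is a cocycle in $\lambda$. For
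  $Y\in B(H_u)$ we have
  \[
    (\id\ot\Tr)\big(\beta_{u,v}(Y\ot\id)\beta_{u,v}^{-1}\big)=\Tr(Y)\,\id.
  \]
  Indeed for $u=v$ the left-hand side is $nY+\mu(A^2+A^{-2})Y+\Tr(Y)\id$, where
  $\mu(A^2+A^{-2})=-n$, and the identity passes to tensor products and
  subcorepresentations.

  Put $\beta=\beta_{v^k,v}$. Applying $c$ to the relation
  $\beta v^k_{13}v_{23}\beta^{-1}=v_{13}v^k_{23}$ gives
  \[
    \beta v^k_{13}(g_1)_{23}\beta^{-1}+\beta(g_k)_{13}\beta^{-1}
    =v_{13}(g_k)_{23}+(g_1)_{13}.
  \]
  We take the trace on the second leg. As
  $(\Tr\ot\id)(g_k)=c(U_k(\chi))=0$, what remains is
  \[
    n_k^{-1}(\id\ot\Tr\ot\id)\big(\beta v^k_{13}(g_1)_{23}\beta^{-1}\big)=g_1.
  \]
  The left-hand side is $(\id\ot\lambda)(X_k)g_1$ for some $X_k\in B(E)\ot\Aa_k$,
  where $E=B(H_1)$. The entries of $X_k$ are $x(B)/n_k$, with $B$ the product of a
  slice of $\beta^{-1}$ and a slice of $\beta$. By \eqref{eq_braid} we have
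  $\|B\|\lesssim q^{-k}\lesssim n_k$. So $g_1=0$ by Lemma~\ref{lem_fixed}, and
  $c=0$.
\end{proof}

\begin{theorem}\label{thm_cocycle}
  Every $\FO(Q)$ has Property strong (HH). It has a proper cocycle in $\lambda$ if
  and only if it is not unimodular.
\end{theorem}

\begin{proof}
  In the non-unimodular case combine Lemma~\ref{lem_proper} with
  Theorem~\ref{thm_contained}. In the unimodular case $\ad^\circ$ is weakly contained
  in $\lambda$ by \cite{FV}, which gives the first assertion. Cocycles in $\lambda$
  are then coboundaries by Lemma~\ref{lem_vanish}, so that their $g_k$ are uniformly
  bounded.
\end{proof}

\begin{theorem}\label{thm_H1}
  If $\FO(Q)$ is unimodular, $X\mapsto c_X$ induces an isomorphism from
  $\mathfrak g$ onto $H^1(\FO(Q),\ad^\circ)$.
\end{theorem}

\begin{proof}
  The map $X\mapsto c_X$ is injective, and $c_X(\chi)=\Tr(X)\xi_0=0$. So we have to
  show that any cocycle $c$ in $\ad^\circ$ with $c(\chi)=0$ is some $c_X$. With the
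  notation of Section~\ref{sec_irred}, the map
  $\tilde c(x)=\sum x_{(1)}S(x_{(3)})\ot c(x_{(2)})$ is a cocycle in $\tilde\pi$, and
  $\tilde c(\chi)=\xi_0\ot c(\chi)=0$. Thus $\Vv^*\tilde c$ is a cocycle in
  $\ad\ot\ad^\circ$ vanishing at $\chi$. Its component in $H^\circ\ot H^\circ$ is zero
  by Theorem~\ref{thm_contained} and Lemma~\ref{lem_vanish}. Hence
  \[
    \sum_{p,r}v_{ip}v_{jr}^*\ot c(v_{pr})=\Vv(\xi_0\ot y_{ij})
  \]
  for some vectors $y_{ij}$, which must lie in $\Aa$. Applying $\epsilon\ot\id$ gives
  $y_{ij}=c(v_{ij})$, so that $c(\Aa)\subset\Aa$. Applying $\id\ot\epsilon$ gives
  $c(v_{ij})=\sum X_{pr}v_{ip}v_{jr}^*$ with $X_{pr}=\epsilon(c(v_{pr}))$. Finally
  $\epsilon\circ c$ is a cocycle in the trivial representation. Therefore
  $X\in\mathfrak g$ and $c=c_X$.
\end{proof}

\end{document}
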